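\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\newcommand{\av}{{\rm av}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{{\bf Generalized special Lagrangian fibration for toric Calabi-Yau hypersurfaces:}\\
{\Large {\bf The sharp neighborhood of the amoeba}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruan constructed the generalized special Lagrangian fibration of a toric Calabi-Yau hypersurface $X_t$ away from a fixed neighborhood of an amoeba. For nondegenerate hypersurfaces we shrink this neighborhood to $\{D\le C|t|^2\}$, where $D$ is an explicit defining function of the amoeba, and we show by an example that the order $|t|^2$ cannot be improved in general. For arbitrary hypersurfaces the same holds up to a power of $\log|t|$.
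\end{abstract}

\section{Introduction}
This paper continues the work of Ruan \cite{sl1,sl2,sl3}. Its aim is to determine how close to the singular locus the smooth fibres of \cite{sl3} can be constructed.

Let $P_\Delta$ be a projective simplicial toric variety of dimension $n+1\ge3$, with a toric orbifold K\"ahler form $\omega$ and moment map $F:P_\Delta\to\Delta=\bigcap_j\{\ell_j\ge0\}$. The linear parts of the $\ell_j$ are the primitive generators of the fan. Let $s_o$ be the anti-canonical section that cuts out the toric boundary, and let $s$ be any anti-canonical section with $\sup|s|\le1$. On the smooth part of
\[
X_t=\{s_o+ts=0\}
\]
the residue of $1/(s_o+ts)$ is a holomorphic volume form $\Omega$. A Lagrangian submanifold of $(X_t,\omega)$ on which $\Omega$ has constant phase is called generalized special Lagrangian. We will omit the word ``generalized''.

In \cite{toric} Ruan constructed Lagrangian fibrations $X_t\to\partial\Delta$ whose singular locus is the amoeba $\tilde\Gamma=F(X_t\cap{\rm Sing}(X_0))$. Here ${\rm Sing}(X_0)$ is the union of the toric strata of codimension at least two. Joyce \cite{J} argued that special Lagrangian fibrations should also have singular loci of codimension one. Special Lagrangian fibres over compact subsets of the open facets were found by Goldstein \cite{Go}, and further regions were reached in \cite{sl1,sl2}. Theorem 9.1 of \cite{sl3} gives the fibration over the complement of any neighborhood of $\tilde\Gamma$ when $t$ is small. That neighborhood is fixed before $t$, and no rate is obtained. Section 4 of \cite{sl2} is quantitative, but it concerns the open facets only. For the Ricci-flat metric, fibrations on a set of almost full Calabi-Yau measure are now known, by Li \cite{L1,L2} and Blum--Liu \cite{BL}. Those results concern a different metric, and neither imply nor follow from ours.

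To state a rate one must identify the base with $\partial\Delta$ in a canonical way. Let $\theta$ be the angle coordinate of the torus. For $b\in\partial\Delta$, the form
\[
\lambda_b=\langle F-b,d\theta\rangle
\]
is a smooth primitive of $\omega$ away from the toric divisors whose facets do not contain $b$. We call a Lagrangian {\bf $b$-exact} if it avoids these divisors and $\lambda_b$ is exact on it. The fibre over $b$ will be $b$-exact. In other words, the action coordinates will be those of $X_0$. Next choose a facet $j_0$ containing $b$ and put
\[
\mu(b)=\min_{F^{-1}(b)}|s|,\qquad D(b)=\prod_{j\ne j_0}\bigl(\ell_j(b)+\mu(b)^2\bigr).
\]
The function $D$ is independent of $j_0$, is continuous on $\partial\Delta$, and vanishes exactly on $\tilde\Gamma$. Finally, fix generators $V_i$ of the torus action. We say that $s$ is {\bf $\gamma$-nondegenerate at $b$} if $|s|+\sum_i|\nabla_{V_i}s|>\gamma$ on $F^{-1}(b)$. If $s$ vanishes transversally on every torus orbit in $X_0$, one $\gamma>0$ works for all $b$. This is the case for the Fermat quintic and for the general quintic.

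Our main result, theorem \ref{main}, constructs the special Lagrangian fibration over the set of all $b\in\partial\Delta$ that satisfy one of the conditions
\begin{align}
&D(b)>|t|^2\,\bigl|\log|t|\bigr|^{8n+9},\label{ca}\\
&D(b)>C_1|t|^2\ \mbox{ and $s$ is $\gamma$-nondegenerate at $b$}.\label{cb}
\end{align}
The constant $C_1$ and the range of $t$ depend only on $(P_\Delta,\omega,\gamma)$. This contains the theorem of \cite{sl3}. For a nondegenerate 3-fold, the fibration reaches within $C|t|^{1/2}$ of the amoeba and misses a volume of at most $C|t|^2$ (corollary \ref{size}). Condition (\ref{cb}) is sharp: in every dimension the theorem becomes false if $C_1$ is replaced by a small constant, even among smooth hypersurfaces (proposition \ref{ex} and theorem \ref{sharp}).

Sharpness is meant for the theorem as stated, which is uniform in $s$. We do not claim it for each individual $s$, or for the bounds of corollary \ref{size}. We do not know whether the logarithm in (\ref{ca}) is needed, and we construct no singular fibres.

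Our model tori are variants of Ruan's, which descend from Harvey--Lawson \cite{HL}. The correction of the natural coordinates by a Moser flow is also taken from \cite{sl3}. The new difficulty is the following. In \cite{sl3}, $|s|$ is bounded below near each fibre, so the thin circles of a fibre have lengths of constant order. Near the amoeba these lengths vary by unbounded factors along a single fibre. We therefore write the equation in divergence form and split the unknown according to the thinnest circle on which it depends. Each piece is controlled by a singular integral, which in general costs a logarithm. In the nondegenerate case the leading error is an odd function of $s$ while the kernel is even, and the logarithm cancels. A second difficulty is that fibres on opposite sides of the amoeba can be closer to each other than to their models, so that their disjointness needs a separate estimate.

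The example that limits the theorem is in section 2. Sections 3 and 4 describe the model tori and their Darboux neighborhoods. Section 5 contains the linear estimate, and section 6 the fibration near one model torus. Section 7 shows that the local fibrations fit together. The global results are in section 8.

\medskip
\noindent{\bf Remark on notations:} $C$ and $c$ are large and small positive constants depending only on $(P_\Delta,\omega,\gamma)$, and $a\sim a'$ means $ca\le a'\le Ca$. The parameter $t\ne0$ is small. We write $T^n=(\mathbb R/2\pi\mathbb Z)^n$ and $\partial_j=\partial/\partial\theta_j$. The average over $\theta_1,\dots,\theta_k$ is $\av_k$, with $\av_0={\rm id}$, and $\pi_k=\av_{k-1}-\av_k$. A H\"older exponent $\alpha\in(0,1)$ is fixed. The interior Schauder estimates that we use are in \cite{GT}.

\section{An example with torus symmetry}
Take $P_\Delta=\mathbb{CP}^{n+1}$ with the Fubini-Study form and moment coordinates $y_k=|Z_k|^2/|Z|^2$. Let $s$ be a fixed small multiple of $Z_{n+1}^{n+1}(Z_{n+1}-Z_n)$. After the multiple is absorbed into $t$, the part of $X_t$ in the chart $Z_{n+1}=1$ is the smooth hypersurface
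\[
X=\{z_0\cdots z_{n-1}=t(1-1/z_n)\},\qquad\Omega={\rm const}\cdot\bigwedge_{k=1}^n\frac{dz_k}{z_k}.
\]
The torus $T^{n-1}$ that rotates $z_0,\dots,z_{n-1}$ and fixes their product preserves $X$, $\omega$ and $\Omega$. Its moment map is $(y_k-y_0)_{1\le k<n}$.

For small real $\tau$ put $b_0=\max(-\tau,0)$, $b_1=\max(\tau,0)$, and $b_k=1/n$ for $2\le k<n$. Let $\Sigma_\tau\subset X$ be the set where $y_k=b_k+\eta$ for all $k<n$ and some $\eta\ge0$. On it
\[
\prod_{k<n}(b_k+\eta)=|t|^2\,|1-1/z_n|^2\left(\frac{2/n-|\tau|-n\eta}{1+|z_n|^2}\right)^n.
\]
By monotonicity, each $z_n\in\mathbb C^*$ determines $\eta$, and hence one orbit in $\Sigma_\tau$. For $(\tau,r)\ne(0,1)$ the sets $L_{\tau,r}=\Sigma_\tau\cap\{|z_n|=r\}$ are special Lagrangian tori, of the kind constructed in \cite{Go,Gr}. On $\Sigma_\tau$ we have $\lambda_b=\eta\,d\arg(1-1/z_n)+(y_n-b_n)d\theta_n$. So $L_{\tau,r}$ is $b$-exact precisely when $b_n$ equals
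\[
I(\tau,r)=\frac1{2\pi}\oint_{|z_n|=r}\eta\,d\arg(1-1/z_n)+y_n\,d\theta_n .
\]
Since $\eta\le C|z_n-1|$ near $z_n=1$, the function $I$ is continuous. It is strictly increasing in $r$, because the differential of the integrand is the reduced K\"ahler form.

\begin{lm}\label{class}
Let $\tau=0$ and $b_n,b_{n+1}>0$. A closed connected embedded $b$-exact special Lagrangian $L\subset X_t$, of any phase, equals $L_{0,r}$ for some $r\ne1$ with $I(0,r)=b_n$.
\end{lm}
\pf We first use a known argument (see \cite[Lemma 3.1]{Y}). Let $V$ be the Hamiltonian field of $H=y_k-y_0$, $1\le k<n$, and rotate $\Omega$ to be real on $L$. The closed form $\imath_V\im\Omega$ restricts on $L$ to a nowhere vanishing multiple of $*dH$. By the maximum principle $H|_L$ is constant, so $L$ is $T^{n-1}$-invariant. Exactness of $\lambda_b$ on the orbits gives $L\subset\Sigma_0$.

Away from $z_n=1$, $L$ lies over a properly embedded curve on which $d\log z_n$ has constant phase. If $|z_n|$ were not constant on a component of this curve, $\log|z_n|$ would be unbounded on it. Hence $L=L_{0,r}$ for some $r$. The set $L_{0,1}$ is not a manifold, because the orbit over $z_n=1$ has codimension two in it and separates it locally. \eop

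\begin{prop}\label{ex}
For each small $t$ there is $b(t)\in\partial\Delta$ such that $D(b(t))\sim|t|^2$, $s$ is $c$-nondegenerate at $b(t)$, and $X_t$ contains no closed embedded $b(t)$-exact special Lagrangian.
\end{prop}
\pf Take $\tau=0$, $b_n=I(0,1)$ and $b_{n+1}=2/n-b_n$. Nonexistence follows from lemma \ref{class} and the monotonicity of $I$. On $|z_n|=1$ we have $d\arg(1-1/z_n)=-d\theta_n/2$, $y_n=1/n-n\eta/2$ and $\eta\sim|t||z_n-1|$. Hence
\[
\frac1n-b_n=\frac{n+1}{4\pi}\oint\eta\,d\theta_n\sim|t|.
\]
On $F^{-1}(b)$ we have $|z_n|^2=b_n/b_{n+1}$ and $|s|\sim|z_n-1|$. So $\mu(b)\sim|t|$ and $D(b)\sim|t|^2$. Nondegeneracy holds because $|\partial_n(z_n-1)|\sim1$. \eop

\section{The model tori}
We return to the general case. Fix $\kappa>0$ such that every $b\in\Delta$ has a vertex $\sigma$ with $\ell_j(b)\ge2\kappa$ for all facets not containing $\sigma$. Call $\sigma$ {\bf adapted} to $b$ if these inequalities hold with $\kappa$ in place of $2\kappa$. Fix $b\in\partial\Delta$ and an adapted vertex. Number the facets through it so that the $b_k=\ell_k(b)$ satisfy
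\[
0=b_0\le b_1\le\dots\le b_n,\qquad\mbox{so that}\qquad D(b)\sim\prod_{k=1}^n\bigl(b_k+\mu(b)^2\bigr).
\]
The affine chart at $\sigma$ is $\mathbb C^{n+1}/\Pi$, where $\Pi$ is a finite diagonal group without reflections. We work in $\mathbb C^{n+1}$, on the compact set where $\ell_j\circ F\ge\kappa/2$ for the remaining facets.

Put $y_k=\ell_k\circ F$, $\theta_k=\arg z_k$ and $u_k=\log|z_k|$. We use the standard description of toric metrics \cite{Gu}. We have $\omega=\sum dy_k\wedge d\theta_k$. The $\zeta_k=\sqrt{y_k}e^{i\theta_k}$ are smooth coordinates, and $z_k=\zeta_ke^{f_k(y)}$ with $f_k$ smooth and real. The matrix
\[
H_{jk}=\frac{\partial u_j}{\partial y_k}=\frac{\delta_{jk}}{2y_j}+\frac{\partial f_j}{\partial y_k}
\]
is the metric in the $y$-directions. So it is symmetric, and $H\ge c\,{\rm Diag}(1/y_k)$.

The equation of $X_t$ is $z_0\cdots z_n=tp(z)$, with $p$ a polynomial of bounded degree and bounded coefficients. Put $q=pe^{-\sum f_k}$. Then $|q|\sim|s|$, and each derivative of $q$ in $\zeta$ is bounded. Introduce
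\[
\xi=\zeta_0e^{i(\theta_1+\dots+\theta_n)},\qquad\eta=y_0=|\xi|^2,\qquad Y_k=y_k-y_0-b_k\quad(1\le k\le n).
\]
From now on $\theta=(\theta_1,\dots,\theta_n)\in T^n$. The equation becomes
\begin{equation}\label{eq}
\xi\prod_{k=1}^n(b_k+Y_k+|\xi|^2)^{1/2}=tq .
\end{equation}
The {\bf model} $M_b$ is the part of $X_t\cap\{Y=0\}$ where $\eta$ is less than a small fixed constant. On $M_b$ put
\[
\nu_k=(b_k+\eta)^{1/2}\quad(0\le k\le n),\qquad\nu=\nu_1,\qquad\ep=\frac{|t|}{\nu_1\cdots\nu_n}.
\]
Let $q_b(\theta)$ be the value of $q$ at the point of $F^{-1}(b)$ with angles $\theta$. Since $|\nu_k-\sqrt{b_k}|\le\nu_0$, we have $|q-q_b|\le C\nu_0$ on $M_b$.

\begin{lm}\label{model}
Let $\ep_0>0$ be small. If $D(b)>C\ep_0^{-2n-2}|t|^2$, then $\ep<\ep_0$ on $M_b$, and $M_b$ has exactly one point over each $\theta\in T^n$. Also $\nu_0\le C|t|^{1/(n+1)}$.
\end{lm}
\pf Suppose that $\nu_1\cdots\nu_n\le|t|/\ep_0$ at a point of $M_b$. By (\ref{eq}), $|q|\le\nu_0/\ep_0$ there, so $\mu(b)\le C\nu_0/\ep_0$. Then $D(b)\le C\ep_0^{-2n}(\nu_1\cdots\nu_n)^2\le C\ep_0^{-2n-2}|t|^2$, contrary to the hypothesis.

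Fix $\theta$ and $Y=0$. The left side of (\ref{eq}) is a homeomorphism of the $\xi$-plane, of modulus at least $|\xi|^{n+1}$. This gives the bound on $\nu_0$, and a solution by Brouwer's theorem. For two solutions with $|\xi|\le|\xi'|$, the left sides differ by at least $|t||\xi-\xi'|/\ep_0$ and the right sides by at most $C|t||\xi-\xi'|$. So $\xi=\xi'$. \eop

We identify $M_b$ with $T^n$. A star denotes the value at a minimum point of $\eta$. Thus $\nu_{k*}=\min\nu_k$, $\nu_*=\min\nu$ and $\ep_*=\max\ep$. From here through section 7, $b$ satisfies (\ref{ca}) or (\ref{cb}), with $C_1$ large. By lemma \ref{model} we may assume that $\ep_*$ is as small as we like, and that
\begin{itemize}
\item[(a)] $\ep_*\le|\log|t||^{-4}$, or
\item[(b)] $|q_b|+\max_j|\partial_jq_b|\ge2\gamma'$ on $T^n$, for a constant $\gamma'>0$.
\end{itemize}
Put
\[
\delta=\ep_*^{1/4},\qquad\varrho=\ep_*\nu_*,\qquad w=\nu_*/\nu .
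\]
Note that $\ep\nu=|t|/(\nu_2\cdots\nu_n)$ is a decreasing function of $\eta$. We get
\begin{equation}\label{rel}
\ep\nu\le\varrho,\qquad\ep\le w\le\nu_{k*}/\nu_k\ \ (k\ge1),\qquad\varrho\ge c|t|,\qquad\nu_0=\ep|q|.
\end{equation}
In particular $|q-q_b|\le C\ep|q|$.

\section{Estimate for the Darboux neighborhood}
On $T^n$ we use the metric $\sum\nu_k^2d\theta_k^2$. For a 1-form $a$ and a vector field $E$ we write
\[
|a|^2=\sum\frac{a_k^2}{\nu_k^2},\quad|a|_*^2=\sum\frac{a_k^2}{\nu_{k*}^2},\quad|E|^2=\sum\nu_k^2(E^k)^2,\quad\dv E=\sum\partial_kE^k.
\]
The {\bf scaled chart} at $x\in T^n$ is given by
\[
\hat\theta_k=\frac{\nu_k(x)}{\nu(x)}(\theta_k-x_k),\qquad\hat Y_k=\frac{Y_k}{\nu(x)\nu_k(x)},
\]
on a ball of small fixed radius. A quantity is $O(\lambda)$ if, in the scaled chart at every $x$, its coefficients and their derivatives of each order $m$ are bounded by $C_m\lambda(x)$.

\begin{lm}\label{chart}
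The functions $(\theta,Y)$ identify the tube $\{|Y|<c\nu(\theta)\}$ with an open set of $X_t$, which contains the points of $X_t$ within distance $c'\nu(x)$ of any $x\in M_b$, for some constant $c'>0$. On the tube, the scaled coordinates and $(\zeta-\zeta(x))/\nu(x)$ are functions of each other with bounded derivatives. Moreover
\[
\xi=O(\nu),\qquad\xi=O(\ep),\qquad dq=O(\nu),\qquad\partial\xi/\partial\hat\theta=O(\ep\nu).
\]
\end{lm}
\pf Put $\hat\xi=(\xi-\xi(x))/\nu(x)$. Since $\nu_0\le\nu\le\nu_k$ at $x$, the change between the ambient coordinates $(\hat\xi,\hat\theta,\hat Y)$ and $(\zeta-\zeta(x))/\nu(x)$ has bounded derivatives in both directions. In particular $dq=O(\nu)$.

Divide (\ref{eq}) by the value of $\nu\nu_1\cdots\nu_n$ at $x$. The left side becomes $O(1)$ and does not involve $\hat\theta$. Its $\hat\xi$-derivative at the origin has singular values at least $1$. The right side has differential $O(\ep)$. The implicit function theorem now solves for $\hat\xi$, with uniform bounds and with $\partial\hat\xi/\partial\hat\theta=O(\ep)$. The local solutions agree, because they all extend $M_b$. Finally $\xi=tq/(y_1\cdots y_n)^{1/2}=O(\ep)$. \eop

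Consequently, along $M_b$,
\begin{equation}\label{lip}
|\partial_j\xi|+|\partial_j\nu_k|\le C\ep\nu_j,\qquad|\partial_j\eta|\le C\varrho\nu_j .
\end{equation}
So each $\nu_k$ is Lipschitz with a small constant. In particular $\nu_k,\dots,\nu_n$ are nearly constant along a $\theta_k$-circle.

\begin{lm}\label{moser}
On a tube of half the width there is a map $\phi={\rm id}+O(\ep)$ such that $\phi^*\lambda_b-\sum Y_kd\theta_k$ is exact.
\end{lm}
\pf We have $\lambda_b=\sum Y_kd\theta_k+\beta$, where
\[
\beta=\im(\bar\xi\,d\xi)=\frac{|t|^2}{y_1\cdots y_n}\im(\bar q\,dq)=O(\ep\nu^2).
\]
Also $\sum dY_k\wedge d\theta_k=\nu(x)^2\sum d\hat Y_k\wedge d\hat\theta_k$. Hence the equation
\[
\imath_{W_\tau}\Bigl(\sum dY_k\wedge d\theta_k+\tau\,d\beta\Bigr)=-\beta,\qquad0\le\tau\le1,
\]
defines a vector field $W_\tau=O(\ep)$, with $W_\tau=W_0+O(\ep^2)$. Let $\phi_\tau$ be its flow. By Cartan's formula the $\tau$-derivative of $\phi_\tau^*(\sum Y_kd\theta_k+\tau\beta)$ is exact. Take $\phi=\phi_1$. \eop

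For a small closed 1-form $a$ on $T^n$, the torus $L(a)=\phi(\{Y=a(\theta)\})$ is therefore Lagrangian, and $\lambda_b$ has class $[a]$ on it.

We turn to $\Omega$. Fix a large $R_1$. By Rouch\'e's theorem, over the Reinhardt domain
\[
{\cal R}=\{(z_1,\dots,z_n):|z_k|<R_1,\ |z_1\cdots z_n|>C|t|\}
\]
the equation of $X_t$ has exactly one solution with $|z_0|<1$. The tube lies well inside this graph. Put $\vartheta_k=d\theta_k-i\,du_k$. On the graph $\Omega$ is a constant multiple of $\psi\,\vartheta_1\wedge\dots\wedge\vartheta_n$, where
\[
\psi=\Bigl(1-\frac{t\,\partial p/\partial z_0}{z_1\cdots z_n}\Bigr)^{-1}=\frac1{2\pi i}\oint_{|z_0|=1}\frac{s_o}{s_o+ts}\frac{dz_0}{z_0}.
\]
The constants for two charts have real ratio. The constant Laurent coefficient $\varpi$ of $\psi$ is the mean of $s_o/(s_o+ts)$ over the compact torus. It is the same in all charts, and $|\varpi-1|\le C|t|$. So we can normalize $\Omega$ once, in such a way that in every chart, up to a real factor that we ignore,
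\[
\Omega=(\psi/\varpi)\,\vartheta_1\wedge\dots\wedge\vartheta_n .
\]
All our tori will satisfy $\im\Omega=0$. For $1\le i,j\le n$ define
\[
A^{ij}=H_{ij}-\frac{S}{2y_iy_j},\qquad S=\frac{\eta}{1+\sum_{k\ge1}\eta/y_k},\qquad\hat A^{ij}=\nu_i(x)\nu_j(x)A^{ij}.
\]
On $M_b$ the matrix $A$ is a function of $\eta$ alone.

\begin{lm}\label{form}
In the scaled chart $\hat A=O(1)$, and
\begin{equation}\label{om}
\frac{\nu_k(x)}{\nu(x)}\,\vartheta_k=d\hat\theta_k-i\sum_j\hat A^{kj}d\hat Y_j+O(\ep),\qquad\frac\psi\varpi=1+O(\ep).
\end{equation}
On $M_b$ we have $\hat A\ge cI$, $\partial\hat A/\partial\hat\theta=O(\ep)$ and
\begin{equation}\label{ab}
|A^{ij}|\le\frac C{\max(y_i,y_j)},\qquad\left|\frac{dA^{ij}}{d\eta}\right|\le\frac C{y_iy_j}.
\end{equation}
\end{lm}
\pf Differentiating $\eta\,y_1\cdots y_n=|tq|^2$ gives $d\eta=-S\sum dY_j/y_j+O(\ep\nu^2)$. Also $d\eta=2{\rm Re}(\bar\xi d\xi)=O(\ep\nu)$. In
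\[
du_k=\frac{dY_k+d\eta}{2y_k}+\sum_{j\ge1}\frac{\partial f_k}{\partial y_j}dY_j+\sum_{j\ge0}\frac{\partial f_k}{\partial y_j}d\eta
\]
use the first formula for the first $d\eta$ and the second for the last. This gives the expansion of $\vartheta_k$. That of $\psi$ is clear from its formula. The bounds (\ref{ab}) follow from $0\le S\le\eta$ and $0\le dS/d\eta\le1$. The bounds on $\hat A$ and its derivatives follow from lemma \ref{chart}.

For positivity put $\hat H=(\nu_i\nu_jH_{ij})_{i,j\ge1}\ge cI$ and $e_i=\nu_0/\nu_i$. Then
\[
\hat A=\hat H-\frac{e\otimes e}{2(1+|e|^2)},\qquad|e|^2\le n,\qquad\bigl|\hat He-\tfrac12e\bigr|\le C\nu_0
\]
in the Euclidean norm. The Cauchy-Schwarz inequality for $\hat H$ gives $\frac12e\otimes e\le|e|^2\hat H+C\nu_0I$. Hence $\hat A\ge\hat H/(1+n)-C\nu_0I$. \eop

In the scaled chart a 1-form and a vector field have components $\hat a_k=a_k/(\nu(x)\nu_k(x))$ and $\hat E^k=\nu_k(x)E^k/\nu(x)$. For 1-forms and functions define
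\[
\|a\|=\sup_x\nu(x)\|\hat a\|_{C^{1,\alpha}},\qquad\|f\|'=\sup_x\nu(x)\|f\|_{C^\alpha},
\]
where the H\"older norms are taken in the scaled chart at $x$. Let $\Theta=-\phi^*\im\Omega$ and $d\theta=d\theta_1\wedge\dots\wedge d\theta_n$. Define
\[
\cF(a)\,d\theta=\Theta|_{Y=a(\theta)},\qquad\cL a=\sum_{i,j}\partial_i(A^{ij}a_j),
\]
with $A$ evaluated on $M_b$. We have to solve $\cF(a)=0$.

\begin{lm}\label{nonlin}
Let $\|a\|,\|a'\|\le r$, where $\varrho\le r\le\delta^2\nu_*$, and let $e=a-a'$. Then
\[
\cF(a)-\cF(a')=\sum\partial_i(\tilde A^{ij}e_j),
\]
where the scaled matrix of $\tilde A-A$ has $C^\alpha$ norm at most $Cr/\nu$. Moreover
\[
\|\cF(a)-\cF(a')-\cL e\|'\le C(r/\nu_*)\|e\|.
\]
The first assertion also holds for forms defined on an open subset of $T^n$.
\end{lm}
\pf Write the restriction of $\imath_{\partial/\partial Y_j}\Theta$ to $\{Y=a\}$ as $\sum_iA_a^{ij}\imath_{\partial_i}d\theta$. Since $\Theta$ is closed, Cartan's formula gives the identity, in the weak sense, with $\tilde A=\int_0^1A_{a'+\tau e}\,d\tau$. The scaled matrix of $A_a$ and the function $\cF(a)$ are functions of $(\hat\theta,\hat a,\partial\hat a/\partial\hat\theta)$ with bounded derivatives. By (\ref{om}) the scaled matrix of $A_0$ is $\hat A+O(\ep)$. So the linearization of $\cF$ at $0$ differs from $\cL$ by an operator with coefficients $O(\ep)$. Both estimates follow from the mean value theorem and $\ep\le r/\nu$. \eop

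\begin{lm}\label{err}
We have $\|\cF(0)\|'\le C\varrho$ and $\cF(0)=\dv E_0$ with $|E_0|\le C\varrho$. More precisely $E_0=E_1+E_2+E_3$, where
\[
|E_1|\le C\varrho,\qquad\nu_i|\partial_jE_1^i|\le C\varrho(1+\nu_j/\nu_i),\qquad|E_2|\le C\varrho w,
\]
\[
E_3^i=-\sum_jA^{ij}\ep^2\,\im(\bar q\,\partial_jq),\qquad\hat E_3=O(\ep).
\]
\end{lm}
\pf By (\ref{om}), $\cF(0)=O(\ep)$, which gives the first bound. There are three contributions to $\cF(0)$.

First, on $M_b$ all the $u_k$ are functions of $\eta$. Hence $\bigwedge\vartheta_k=(1-i\sum\partial_ku_k)d\theta$ there. Let $U^k$ be $u_k$ minus its average over the $\theta_k$-circle. By (\ref{lip}), $|\partial_ju_k|\le C\varrho\nu_j/\nu_k^2$. So $U$ satisfies the bounds required of $E_1$, and $\dv U=\sum\partial_ku_k$.

Second, apply $\pi_k$ to the holomorphic function $\psi/\varpi$ on $\cal R$, averaging with the $|z_j|$ fixed. The result does not depend on $z_1,\dots,z_{k-1}$. Taking these variables of modulus close to $R_1$, we bound it by $C|t|/|z_k\cdots z_n|$. Its $\theta_k$-primitive $\Xi_k$ with mean zero is a holomorphic function of $z_k,\dots,z_n$ with the same bound. We have
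\[
\Omega=\bigwedge_k\vartheta_k+d\Bigl(\sum_k(-1)^{k-1}\Xi_k\bigwedge_{j\ne k}\vartheta_j\Bigr),\qquad\nu_k|\Xi_k|\le\frac{C|t|}{\nu_2\cdots\nu_n}\le C\varrho .
\]
By Cauchy's estimates and (\ref{lip}), the field $(\Xi_k)$ on $M_b$ satisfies the bounds required of $E_1$. Put $E_1^k=U^k-\im\Xi_k$. By (\ref{om}), replacing $\vartheta_j$ by $d\theta_j$ inside the bracket changes the corresponding vector field on $M_b$ by at most $C\varrho\ep$. We put this error into $E_2$.

Third, $\Theta+\im\Omega=-d\int_0^1\phi_\tau^*\imath_{W_\tau}\im\Omega\,d\tau$. On $M_b$ we have $dY_j(W_0)=-\beta(\partial_j)=-\ep^2\im(\bar q\,\partial_jq)$. By (\ref{om}), this term restricts to $\dv(E_3+E')\,d\theta$ with $\hat E'=O(\ep^2)$. Thus $|E'|\le C\ep^2\nu\le C\varrho w$, and $E'$ also goes into $E_2$. \eop

\section{Basic estimate}
Fix $x\in T^n$ and $1\le k\le n$. For $j\ge k$ put
\[
\bar\nu_j=(\av_k\nu_j)(x),\qquad X_j=\bar\nu_j(\theta_j-x_j).
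\]
We write $x+X$ for the point with these coordinates and with $\theta_j=x_j$ for $j<k$. For a constant $R\ge1$ let
\[
Q=\{\theta:|X_j|\le R\bar\nu_k\mbox{ for }j>k\},
\]
the angles $\theta_1,\dots,\theta_k$ being arbitrary. As long as $\nu_k,\dots,\nu_n$ stay below twice their values at $x$, the segment from $x$ to a point of $Q$ has length at most $CR\nu_k(x)$. By (\ref{lip}) and continuity, if $R\ep_*$ is small, then on $Q$
\begin{equation}\label{box}
\tfrac12\bar\nu_j\le\nu_j\le2\bar\nu_j\quad(j\ge k),\qquad|\eta-\eta(x)|\le CR\varrho\bar\nu_k .
\end{equation}
A {\bf kernel} is an even function $K$ on $\mathbb R^{n-k+1}\setminus\{0\}$, homogeneous of degree $-(n-k+1)$, which is bounded by $1$ and has mean zero on the unit sphere. For a continuous vector field $E$ on $T^n$ define
\[
[E]=\sup|E|+\sup_{x,\,k,\,i\ge k,\,K}\left|\int_{\varrho<|X|<\bar\nu_k}K(X)\,\bar\nu_i\,(\av_{k-1}E^i)(x+X)\,dX\right|.
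\]
The {\bf mean} of a closed form $a$ is the constant form $\av_na$.

\begin{prop}\label{lin}
Let $a$ be a closed $C^{1,\alpha}$ form with mean $v$, and let $\cL a=f=\dv E$. Then
\[
\sup|a-v|\le C\bigl([E]+\delta\|a\|\bigr),\qquad\|a\|\le C\bigl(|v|_*+[E]+\|f\|'\bigr).
\]
\end{prop}
\pf The Schauder estimate in the scaled charts gives $\|a\|\le C(\sup|a|+\|f\|')$. So the second inequality follows from the first. Since $a-v=\sum_k\pi_ka$, it suffices to bound $\pi_ka$ at a point $x$.

For $j<k$ the function $\av_{k-1}a_j$ is the constant $v_j$, so $\pi_ka_j=0$. Hence $\pi_ka=dh$, where $h(\theta_k,\dots,\theta_n)$ is the $\theta_k$-primitive of $\pi_ka_k$ with mean zero. On $Q$ we have $|h|\le C\bar\nu_k\sup|\pi_ka|$. Apply $\pi_k$ to the equation. The terms $\partial_i(\cdots)$ with $i<k$ disappear, and we obtain
\[
\sum_{i,j\ge k}\bar\nu_i\bar\nu_jA^{ij}(x)\frac{\partial^2h}{\partial X_i\partial X_j}=\sum_{i\ge k}\frac{\partial G^i}{\partial X_i},
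\]
\[
G^i=\bar\nu_i\,\pi_k\Bigl(E^i-\sum_{j=1}^n(A^{ij}-A^{ij}(x))a_j\Bigr).
\]
The operator on the left has constant coefficients and is uniformly elliptic. Let $N$ be its fundamental solution. On the ball $|X|<R\bar\nu_k$, the function $h$ is the sum of a solution of the homogeneous equation and of $\sum_i(\partial N/\partial X_i)*G^i$, with $G$ cut off to the ball. The second summand is at most $CR\bar\nu_k\sup|G|$. Away from the origin the second derivatives of $N$ are bounded multiples of kernels. Mollifying them at scale $\varrho$ differs from truncating them at $\varrho$ by a function of bounded $L^1$ norm. Mollifying changes $\nabla h(0)$ by at most $\varrho\sup|\nabla^2h|\le C\varrho\|a\|/\nu_*$. Therefore
\begin{equation}\label{int}
\begin{split}
|\pi_ka(x)|\le{}&\frac CR\sup|\pi_ka|+C_R\sup_Q|G|+C\ep_*\|a\|\\
&+C\sup_{i,K}\Bigl|\int_{\varrho<|X|<\bar\nu_k}KG^i\,dX\Bigr| ,
\end{split}
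\end{equation}
with $C$ independent of $R$. Fix $R=2C$.

The part of $G$ that comes from $E$ contributes at most $C[E]$, because $\av_kE$ is an average of $\theta_k$-translates of $\av_{k-1}E$. For the other part we claim that on $Q$, for $i\ge k$ and all $j$,
\[
|A^{ij}-A^{ij}(x)|\le\frac{C|\eta-\eta(x)|}{\bar\nu_i^2\max(y_j,y_j(x))}.
\]
If $y_j$ and $y_j(x)$ are within a factor $2$, this is the second bound in (\ref{ab}). Otherwise $|\eta-\eta(x)|\ge\frac12\max(y_j,y_j(x))$, and it is the first. We always have $|\eta-\eta(x)|\le\max(y_j,y_j(x))$. So (\ref{box}) gives
\[
\bar\nu_i\nu_j|A^{ij}-A^{ij}(x)|\le C|\eta-\eta(x)|^{1/2}/\bar\nu_i\le C(\varrho/\bar\nu_k)^{1/2}.
\]
This part therefore contributes at most $C(\varrho/\bar\nu_k)^{1/2}\log(\bar\nu_k/\varrho)\sup|a|$ to (\ref{int}). Since $\varrho/\bar\nu_k\le\ep_*$, that is at most $C\delta\|a\|$. Take the supremum over $x$ in (\ref{int}) and absorb the first term. \eop

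The next lemma is the only place where we use the alternative (a) or (b).

\begin{lm}\label{cz}
If $|E|\le w$, then $[E]\le C/\delta$. Moreover $[E_0]\le C\varrho/\delta$.
\end{lm}
\pf In case (a), every $E$ satisfies $[E]\le C|\log|t||\sup|E|\le C\delta^{-1}\sup|E|$, since $\varrho\ge c|t|$. Both assertions follow. In case (b) we prove them with $|\log\ep_*|$ in place of $1/\delta$. As $q_b$ is the restriction of a polynomial to a torus,
\begin{equation}\label{qb}
|\partial_jq_b|+|\partial_i\partial_jq_b|\le C\sqrt{b_j}.
\end{equation}

{\it Step 1: $w$ is small on average.} Cut a $\theta_j$-circle into a bounded number of arcs on which $\partial_jq_b$ varies by less than $\gamma'/2$. We see that on this circle
\begin{equation}\label{sub}
{\rm length}\,\{|q_b|\le\lambda,\ |\partial_jq_b|\ge\gamma'\}\le C\lambda .
\end{equation}
For $r\le\bar\nu_k$ consider the box where $\theta_1,\dots,\theta_{k-1}$ are arbitrary and all $|X_j|\le r$. Its sides have $\theta$-length at least $cr$. By (b) and (\ref{sub}), $|q_b|\le\lambda$ on a fraction at most $C\lambda/r$ of the box. By (\ref{rel}) and (\ref{eq}),
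\[
w^{n+1}\le\frac{\nu_*\nu_{1*}\cdots\nu_{n*}}{\nu_0\nu_1\cdots\nu_n}=\frac{\nu_*}{\ep_*|q|}\le\frac{2\varrho}{\ep_*^2|q_b|}.
\]
So the average of $w$ over the box is at most $C\min(1,\varrho/(\ep_*^2r))^{1/(n+1)}$. Summing over dyadic $r$ gives
\begin{equation}\label{wint}
\int_{\varrho<|X|<\bar\nu_k}|X|^{-(n-k+1)}(\av_{k-1}w)(x+X)\,dX\le C|\log\ep_*| .
\end{equation}
This proves the first assertion, and the required bound for $E_2$.

The function $\bar\nu_iE_1^i$ is Lipschitz in $X$ with constant $C\varrho/\bar\nu_k$. As $K$ has mean zero, $[E_1]\le C\varrho$.

{\it Step 2: reduction of $E_3$ to an odd function.} Let $x'$ differ from $x$ only in $\theta_1,\dots,\theta_{k-1}$. We estimate $\int K\bar\nu_iE_3^i(x'+X)\,dX$ and then average over $x'$. Since $\hat E_3=O(\ep)$, the function $\bar\nu_iE_3^i$ is Lipschitz with constant $C\varrho/\nu(x')$ on $|X|\le\nu(x')$. This range contributes at most $C\varrho$. On the remaining range $\nu_0\le C|X|$, by (\ref{lip}).

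The relation $\eta\prod_{m\ge1}(b_m+\eta)=|tq|^2$ makes $\eta$ an increasing function of $|q|$, with $d\log\eta/d\log|q|\le2$. So we can write $\ep^2A^{ij}=B^{ij}(|q|)$. Define an odd function of $z\in\mathbb C$ by
\[
\Phi(z)=-\bar\nu_i\sum_jB^{ij}(|z|)\,\im\bigl(\bar z\,\partial_jq_b(x')\bigr).
\]
Consider those $z$ whose modulus is within a factor $2$ of a value of $|q|$ on $Q$. For them, (\ref{ab}), (\ref{qb}) and $\ep^2|q|=\ep\nu_0\le\varrho$ give $|\Phi|+|z||\nabla\Phi|\le C\varrho$. For two such points, therefore,
\begin{equation}\label{phi}
|\Phi(z)-\Phi(z')|\le C\varrho\min\bigl(1,|z-z'|/|z|\bigr).
\end{equation}
The chain rule and (\ref{lip}) give $|\partial_j(q-q_b)|\le C(\nu_0+\ep\nu_j)$ on $M_b$. We now make three changes in $\bar\nu_iE_3^i$. Replacing $\partial_jq$ by $\partial_jq_b$ costs $C\varrho(\nu_0/\bar\nu_i+\ep)$, by (\ref{ab}). Freezing $\partial_jq_b$ at $x'$ costs $C\varrho|X|/\bar\nu_k$, by (\ref{qb}), and produces $\Phi(q)$. Replacing $\Phi(q)$ by $\Phi(q_b)$ costs $C\varrho\ep$, by (\ref{phi}). The total error is at most $C\varrho(w+|X|/\bar\nu_k)$, which is acceptable by (\ref{wint}).

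{\it Step 3: cancellation.} Put $g(X)=q_b(x'+X)$. By (\ref{qb}), $|\nabla g|\le C$ and $|\nabla^2g|\le C/\bar\nu_k$. It remains to bound the integral of $K\,\Phi(g)$ over an annulus in $|X|<\bar\nu_k$. On $|X|\le|g(0)|$ subtract the constant $\Phi(g(0))$. By (\ref{phi}) this range contributes at most $C\varrho$. For the range $|X|>|g(0)|$ there are two cases.

Suppose that $|\partial_jq_b(x')|\ge\gamma'$ for some $j\ge k$. Then the linear part $g_1$ of $g$ has norm at least $c$, and
\[
|g(\pm X)\mp g_1(X)|\le|g(0)|+C|X|^2/\bar\nu_k .
\]
Since $\Phi$ is odd, (\ref{phi}) gives
\[
|\Phi(g(X))+\Phi(g(-X))|\le C\varrho\left(\frac{|g(0)|+|X|^2/\bar\nu_k}{|g_1(X)|}\right)^{1/2}.
\]
The average of $|g_1|^{-1/2}$ over the sphere of radius $r$ is at most $Cr^{-1/2}$. Since $K$ is even, the contribution is at most
\[
C\varrho\int_{|g(0)|}^{\bar\nu_k}\left(\frac{|g(0)|}r+\frac r{\bar\nu_k}\right)^{1/2}\frac{dr}r\le C\varrho .
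\]

For all other $x'$ use the trivial bound $C\varrho\log(C/|q_b(x')|)$. If such an $x'$ has $|q_b(x')|\le\lambda\le\gamma'$, then by (b) it has $|\partial_jq_b(x')|\ge\gamma'$ for some $j<k$. By (\ref{sub}), these $x'$ have measure at most $C\lambda$ in $T^{k-1}$. So the logarithm has bounded integral. \eop

\section{The fibration near one model torus}
Let $\cal B$ be the set of closed $C^{1,\alpha}$ forms with $\|a\|\le\delta^2\nu_*$, and put
\[
r_b=\varrho/\delta=\delta^3\nu_* .
\]
Note that $r_b\le\ep_*^{1/n}\nu_*\le|t|^{1/n}$.

\begin{prop}\label{exist}
For $|v|_*<\delta^{5/2}\nu_*$ there is a unique $a_v\in\cal B$ with mean $v$ and $\cF(a_v)=0$. It is smooth in $(\theta,v)$. The torus $L_b=L(a_0)$ is $b$-exact and special Lagrangian. It is the image of $M_b$ under a map ${\rm id}+O(r_b/\nu)$.
\end{prop}
\pf For $a\in\cal B$ the function $\cF(a)$ is a divergence, by lemmas \ref{nonlin} and \ref{err}. So there is a unique closed form $T(a)$ with mean $v$ and $\cL T(a)=\cL a-\cF(a)$. By proposition \ref{lin} and lemmas \ref{err} and \ref{cz}, $\|T(0)\|\le C(|v|_*+r_b)$.

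For $a,a'\in\cal B$ put $e=a-a'$ and $E=(A-\tilde A)e$. Then $\cL(T(a)-T(a'))=\dv E$, and $|E|\le C\delta^2w\|e\|$ by lemma \ref{nonlin}. Lemmas \ref{nonlin} and \ref{cz} give
\begin{equation}\label{small}
[E]+\|\dv E\|'\le C\delta\|e\| .
\end{equation}
Hence $T$ is a contraction of $\cal B$. Its fixed point satisfies $\|a_v\|\le C(|v|_*+r_b)$. Since $\cF(0)=O(\ep)$, elliptic regularity in the scaled charts gives $\hat a_0=O(r_b/\nu)$.

The linearization of $\cF$ at $a_v$ is elliptic and in divergence form. It is therefore an isomorphism from exact forms to functions of mean zero, in every H\"older class. The implicit function theorem gives smoothness in $v$. \eop

Proposition \ref{lin} controls the component $a_j$ only up to the factor $\nu_j(x)$, which may be much larger than $\nu_{j*}$. However, $\nu_j(x)>2\nu_{j*}$ forces $\eta(x)>\frac34\nu_j(x)^2$. So at every point, for every $j\ge1$,
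\begin{equation}\label{dich}
\nu_j(x)\le2\nu_{j*}\qquad\mbox{or}\qquad\nu_j(x)\le2\nu_0(x).
\end{equation}
In the second case there is a better estimate, which is local.

\begin{lm}\label{short}
Let $\nu_j(x)\le2\nu_0(x)$, and let $Q'\subset T^n$ be the image of the ball $|\hat\theta|\le\ep(x)^{-1/2}$. Let $a,a'$ be closed solutions of $\cF=0$ on $Q'$ with norms at most $r$, where $\varrho\le r\le\delta^2\nu_*$. If $e=a-a'$ has period $2\pi v_j$ on the $\theta_j$-circle through $x$, then
\[
|e_j(x)-v_j|\le Cr\sup_{Q'}|e| .
\]
\end{lm}
\pf By (\ref{lip}) every $\nu_k$ changes by at most $C\ep(x)^{1/2}\nu(x)$ on $Q'$. So we can use the coordinates $\hat\theta$ of $x$ on the whole ball. We have $\sum\partial_i(\tilde A^{ik}e_k)=0$. On a unit ball at distance $\tau$ from the origin, the scaled matrix of $\tilde A-A(x)$ has $C^\alpha$ norm at most $C(r/\nu+\ep\tau)\le C(1+\tau)r/\nu$. Put $m=\sup|\hat e|$. The Schauder estimate for divergence form equations bounds $\hat e$ by $Cm$ in $C^\alpha$ on unit balls.

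Let $e^\perp$ be $e$ minus its average over the $\theta_j$-circles, which have bounded length in the scaled chart. Then $e^\perp=dh$ with $h$ of mean zero on these circles. So in scaled terms $h$ is bounded by a multiple of the maximum of $|\hat e^\perp|$ on the circle. Averaging commutes with the operator with constant coefficients $\hat A(x)$. Thus $h$ solves the equation with these coefficients whose right side is the divergence of a field of $C^\alpha$ norm at most $C(1+\tau)mr/\nu$.

Let $J(\tau)$ be the maximum of $|\hat e^\perp|$ on $|\hat\theta|\le\tau$. For a large constant $R$, the interior estimate gives
\[
J(\tau)\le\tfrac12J(\tau+R)+C(1+\tau)mr/\nu .
\]
Iterate this $c\ep^{-1/2}$ times. Since $2^{-c\ep^{-1/2}}\le C\ep\le Cr/\nu$, we get $J(0)\le Cmr/\nu$. Multiplying by $\nu\nu_j\le2\nu^2$ gives the lemma. \eop

\begin{theorem}\label{local}
Let $a,a'\in\cal B$ be solutions of $\cF=0$, and let $v$ be the mean of $e=a-a'$. Then at every point
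\[
|e-v|_*\le\tfrac12|v|_* .
\]
Thus $L(a)=L(a')$ if $v=0$, and the two tori are disjoint otherwise. The tori $L(a_v)$ are the fibres of a smooth fibration of a neighborhood of $L_b$.
\end{theorem}
\pf By (\ref{small}) and proposition \ref{lin}, $\|e\|\le C|v|_*$ and $\sup|e-v|\le C\delta|v|_*$. In the first case of (\ref{dich}) this gives $|e_j(x)-v_j|\le C\delta\nu_{j*}|v|_*$. In the second case lemma \ref{short}, with $r=\delta^2\nu_*$, gives the same bound. This proves the inequality. Applied to difference quotients, it shows that $\partial a_v(\theta)/\partial v$ is invertible. So $(\theta,v)\mapsto\phi(\theta,a_v(\theta))$ is an open embedding. \eop

The group $\Pi$ acts on the tube by translations in $\theta$. The action is free, since $\Pi$ has no reflections. By uniqueness each $a_v$ is invariant. Hence the local fibration descends to a torus fibration in the smooth part of $X_t\subset P_\Delta$. We use the same names for the images.

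\section{Uniqueness and disjointness}
We will use the following consequence of lemma \ref{chart} and the inverse function theorem. Suppose that a submanifold of the tube is a graph with $\hat Y=O(r_b/\nu)$, and that a map ${\rm id}+O(r_b/\nu)$ carries it to a Lagrangian $L$. Then $L=L(a')$ for a closed form $a'$ with $\|a'\|\le Cr_b$. In particular $a'\in\cal B$. The same holds over an open subset of $T^n$, after a collar of scaled width one is removed. By lemma \ref{chart} the condition on the map can be checked in rescaled ambient coordinates, so it does not depend on the chart.

\begin{lm}\label{indep}
The torus $L_b$ does not depend on the adapted vertex or on the numbering of the facets.
\end{lm}
\pf Let $M'$ and $L'$ come from a second choice, with vertex $\sigma'$. The set $M'$ lies over the ray from $b$ along which the $\ell_j$ of the facets through $\sigma'$ increase at unit speed. Facet $0$ contains $b$, so it passes through $\sigma'$. Hence $M'$ has equations $Y_k=d_k\eta$ with bounded constants $d_k$. Here $d_k=0$ unless facet $k$ misses $\sigma'$, and in that case $b_k\ge\kappa$.

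Since $\eta=O(\ep\nu)$, these equations cut out a graph $\hat Y=O(\ep)$ in the tube. As $M'$ is connected, this graph is all of $M'$. The functions $\nu$ and $\ep$ for the two choices are comparable at corresponding points, and so are the numbers $r_b$. Therefore $L'=L(a')$ with $a'\in\cal B$. The form $a'$ is exact because $L'$ is $b$-exact. By theorem \ref{local}, $L'=L_b$. \eop

Now let $b'$ be a second point satisfying (\ref{ca}) or (\ref{cb}), with the same adapted vertex. We keep the numbering and the coordinates of $b$. Then $M_{b'}$ is the level set $Y=Y'$, where $Y'_k=b'_k-b'_0-b_k$. On $X_t$,
\begin{equation}\label{diff}
\lambda_b-\lambda_{b'}=\sum_{k=1}^nY'_k\,d\theta_k+b'_0\,d\arg\xi .
\end{equation}
Note that if $\nu_j(x)\le2\nu_0(x)$, then by (\ref{lip}) the function $\xi$ has winding number zero on the $\theta_j$-circle through $x$, and on nearby circles in the tube.

\begin{theorem}\label{disj}
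If $L_b$ meets $L_{b'}$, then $b=b'$.
\end{theorem}
\pf The two tori lie within $C|t|^{1/(n+1)}$ of $F^{-1}(b)$ and $F^{-1}(b')$. So $b$ and $b'$ are close, and have a common adapted vertex. We may assume that $r_{b'}\le r_b$. Let $\phi(x,a_0(x))$ be a common point. It is the image of a point of $M_{b'}$ that lies within $Cr_b$ of $x\in M_b$. Hence $|Y'|\le Cr_b$ in the metric at $x$. We claim the stronger bound
\begin{equation}\label{near}
|Y'_j|\le Cr_b\,\nu_{j*}\qquad(1\le j\le n).
\end{equation}
This is clear in the first case of (\ref{dich}). In the second case, $|Y'|\le Cr_b$ on a neighborhood of the set $Q'$ of lemma \ref{short}, since the metric is nearly constant there. So over $Q'$ the torus $L_{b'}$ contains a piece $L(a')$ through the common point, with $a'$ of norm at most $Cr_b$. By (\ref{diff}), $e=a'-a_0$ has period $2\pi Y'_j$ on the $\theta_j$-circle. Since $e(x)=0$, lemma \ref{short} gives $|Y'_j|\le Cr_b^2$. This proves (\ref{near}).

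By (\ref{near}), the graph $Y=Y'$ lies in the tube over all of $T^n$. It is therefore the whole of the connected set $M_{b'}$, and $L_{b'}=L(a')$ with $a'\in\cal B$. By theorem \ref{local}, $L_{b'}=L_b$. So the form (\ref{diff}) is exact on $L_b$.

If $b'_0=0$, this gives $Y'=0$ and $b=b'$. If $b'_0>0$, then $b'_j=0$ for some $j\ge1$, and $-Y'_j=b'_0+b_j>0$. By (\ref{near}), $b_j\le C\delta^3\nu_{j*}^2$, so $\nu_j\le2\nu_0$. Then (\ref{diff}) has the nonzero period $2\pi Y'_j$, a contradiction. \eop

\begin{lm}\label{base}
For $b'$ sufficiently near $b$ we have $L_{b'}=L(a_{v(b')})$, where $b'\mapsto v(b')$ is a piecewise linear homeomorphism from a neighborhood of $b$ in $\partial\Delta$ onto a neighborhood of $0$ in $\mathbb R^n$.
\end{lm}
\pf Choose a vertex adapted to all points near $b$. For $b'$ near $b$, (\ref{near}) holds and $r_{b'}\le2r_b$. So $L_{b'}=L(a')$ with $a'\in\cal B$, and the mean $v(b')$ of $a'$ is the class of (\ref{diff}). If $b$ lies on only one facet, then $b'_0=0$ and $v(b')=(b'_k-b_k)_{k\ge1}$.

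Otherwise $b$ lies on the facets $0,\dots,l$ for some $l\ge1$, and $\nu_0=\dots=\nu_l>0$ on $M_b$. Then $\xi$ has winding numbers $m_k$, with $m_1=\dots=m_l=0$, and
\[
v(b')_k=b'_k-b_k+(m_k-1)b'_0 .
\]
This is a local homeomorphism, because $(b'_0,\dots,b'_l)\mapsto(b'_k-b'_0)_{1\le k\le l}$ maps the boundary of the orthant homeomorphically onto $\mathbb R^l$. In both cases $a'=a_{v(b')}$ by uniqueness. \eop

\section{The global fibration and the size of its complement}
\begin{theorem}\label{main}
Given $\gamma>0$, there are $t_0,C_1>0$, depending only on $(P_\Delta,\omega,\gamma)$, with the following property. Let $\sup|s|\le1$ and $0<|t|<t_0$. Let $B_t\subset\partial\Delta$ be the open set of all $b$ such that either
\[
D(b)>|t|^2\bigl|\log|t|\bigr|^{8n+9},
\]
or $s$ is $\gamma$-nondegenerate at $b$ and
\[
D(b)>C_1|t|^2 .
\]
Then there are an open set $U_t$ in the smooth part of $X_t$ and a fibre bundle $U_t\to B_t$ whose fibre over $b$ is a $b$-exact special Lagrangian torus, lying within $C|t|^{1/(n+1)}$ of $F^{-1}(b)$. All fibres have the same phase. The projection is a submersion for a smooth structure on $B_t$ that is standard on the open facets.
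\end{theorem}
\pf Let $U_t$ be the union of the tori $L_b$, $b\in B_t$. They exist by proposition \ref{exist}, are well defined by lemma \ref{indep}, and are pairwise disjoint by theorem \ref{disj}. By theorem \ref{local} and lemma \ref{base}, the $L_{b'}$ with $b'$ near $b$ are the fibres of a smooth fibration of a neighborhood of $L_b$. The maps $v(b')$ are the charts of the base. \eop

\begin{co}\label{size}
For every $s$, the $\omega$-volume of $X_t\setminus U_t$ is at most $C|t|^2|\log|t||^{9n+8}$. Suppose that $s$ is $\gamma$-nondegenerate at every point, and let $C$ depend on $s$. Then $\partial\Delta\setminus B_t$ lies within $C|t|^{1/(n-1)}$ of $\tilde\Gamma$, and
\[
{\rm Vol}(X_t\setminus U_t)\le\left\{\begin{array}{ll}C|t|^3,&n=2,\\C|t|^2\bigl|\log|t|\bigr|^{n-3},&n\ge3.\end{array}\right.
\]
\end{co}
\pf Over an open facet, $b_1,\dots,b_n$ are action coordinates both for $U_t$ and for $X_0$. By lemma \ref{base} the fibres over the smaller faces form a null set. So $U_t$ and $F^{-1}(B_t)$ have equal volume. The divisors $X_t$ and $X_0$ are homologous. Hence the missing volume is at most a constant times the measure of $\partial\Delta\setminus B_t$. In a bounded cube in $\mathbb R_{\ge0}^m$, the set $\{b_1\cdots b_m\le\lambda\}$ has measure at most $C\lambda|\log\lambda|^{m-1}$ for $\lambda\le\frac12$. Since $D\ge c\,b_1\cdots b_n$, the first assertion follows.

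Let $s$ be nondegenerate and $D(b)\le C_1|t|^2$. The section $s$ does not vanish at the fixed points, so $b_n+\mu^2\ge c$. Hence $(b_1+\mu^2)^{n-1}\le C|t|^2$. Take a point of $F^{-1}(b)$ where $|s|=\mu$, and set $z_1=0$. We get a point of $\{z_0=z_1=0\}$, at distance at most $C\sqrt{b_1}$, where $|s|\le C(\mu+\sqrt{b_1})$. Since $s$ vanishes transversally on this stratum, it has a zero there within $C(\mu+\sqrt{b_1})$. This gives the distance bound. For $n=2$ the set $\tilde\Gamma$ is finite and $b_1\le C|t|^2$, which gives the volume bound.

For $n\ge3$ apply the same argument to the curve $\{z_0=\dots=z_{n-1}=0\}$. Let $d(b_n)$ be the distance from $b_n$ to the finite set of values of $y_n$ at the zeros of $s$ on this curve, or $1$ if there are none. We get $d(b_n)^2\le C(b_{n-1}+\mu^2)$, so that
\[
b_1\cdots b_{n-2}\le\frac{C|t|^2}{b_{n-1}+d(b_n)^2}.
\]
The function $(b_{n-1}+d(b_n)^2)^{-1}$ is integrable in $(b_{n-1},b_n)$. The volume bound follows. \eop

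By proposition \ref{ex}, theorem \ref{main} is false when $C_1$ is replaced by a small constant. The hypersurface used there is reducible, but the obstruction survives when it is smoothed.

\begin{theorem}\label{sharp}
Let $n\ge2$, and let $s$ be the section on $\mathbb{CP}^{n+1}$ of section 2. There is $c>0$ such that the following holds for each small $t$ and every $s'$ sufficiently close to $s$ (depending on $t$). The tori of theorem \ref{main} for $s'$ do not extend to a continuous family of embedded $b$-exact special Lagrangian tori over the set where $D(b)>c|t|^2$ and $s'$ is $c$-nondegenerate. In particular this happens for smooth hypersurfaces.
\end{theorem}
\pf Continuity refers to the smooth topology on embedded tori. In the $(\tau,r)$-plane of section 2 take a small disc around $(0,1)$. Let $\cal K$ be its boundary, together with the segment in $\tau=0$ that joins it to $(0,\frac12)$. Map the plane to $\partial\Delta$ by $b_n=I(\tau,r)$. On the segment $\mu(b)\ge c(1/n-b_n)\ge c|t|$, by the monotonicity of $I$. So for a suitable $c$, the images of the disc and of $\cal K$ lie in the set named in the theorem. This remains true for $s'$ near $s$.

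The tori $L_{\tau,r}$ have nontrivial monodromy around the circle. Indeed, the classes of $d\theta_2,\dots,d\theta_n$ are defined on all of them, that of $d\theta_1$ for $\tau\ge0$, and that of $d\theta_0$ for $\tau\le0$. At $\tau=0$, the class of $d\theta_0+\dots+d\theta_{n-1}=d\arg(1-1/z_n)$ is $-[d\theta_n]$ for $r<1$ and $0$ for $r>1$.

We use McLean's theorem \cite{ML} with parameters (see \cite[section 3.1]{Go}). It says that a compact special Lagrangian torus persists under small changes of the hypersurface, with its phase allowed to vary, provided that the class of $\omega$ on it stays zero. The nearby special Lagrangians are parametrized by $H^1$. Here $\omega=d\lambda_b$ near the torus, and exactly one of the nearby tori is $b$-exact. So for $s'$ near $s$, the compact family over $\cal K$ persists as a continuous family of $b$-exact tori, with the same monodromy.

At $(0,\frac12)$ we have $D\sim1$. By lemma \ref{class}, $L_{0,1/2}$ is the torus $L_b$ for $s$. By the uniqueness in proposition \ref{exist}, its perturbation is the torus $L_b$ for $s'$. An extension as in the theorem would therefore agree with the perturbed family at one point of $\cal K$. By local uniqueness it would agree on all of $\cal K$. But it is defined over the disc, so its monodromy is trivial. This is a contradiction. The last assertion follows from Bertini's theorem. \eop

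\end{document}
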